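\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\err}{err}

\begin{document}
\title{\bf\Large Optimal stability for two Kruskal--Katona type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Mukherjee proved that a cancellative $r$-graph, or an $r$-graph without expansions of $K_{\ell+1}$, is nearly multipartite if its size is at least $1-\epsilon$ times the upper bound given by its shadow. We find the optimal rate in both theorems. Changing a $Cr\epsilon$ proportion of the edges yields a complete multipartite $r$-graph on the right number of vertices, where $C$ is an absolute constant and the hypergraph need not be large. For fixed $\ell\ge r\ge3$ and $\epsilon\to0$, the proportion of edges that must be removed in the worst case is $(r-2+o(1))\epsilon$. For the first of these bounds, cancellativity can be weakened to the absence of three edges on $r+1$ vertices. This also gives the optimal dependence on the dimension in the stability of the Loomis--Whitney inequality.
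\end{abstract}

\section{Introduction}\label{SEC:intro}
An \emph{$r$-graph} $\cH$ is a family of $r$-subsets, called edges, of a finite set $V(\cH)$. Its \emph{shadow} $\partial\cH$ consists of the $(r-1)$-sets that lie in some edge. The Kruskal--Katona theorem \cite{KR63,KA66} determines how large $|\cH|$ can be in terms of $|\partial\cH|$, and Keevash \cite{KE08} showed that the nearly extremal $r$-graphs are close to cliques.

Liu and Mubayi \cite{LM21} studied the same relation when some subgraphs are forbidden. In the two classes that they treated, cliques are replaced by complete multipartite $r$-graphs. A \emph{complete $\ell$-partite $r$-graph} on $U$ is obtained by splitting $U$ into $\ell$ possibly empty parts and taking all $r$-sets with at most one vertex in each part. Comparison with the case of $\ell$ parts of size $x/\ell$ leads to the assumption
\begin{align}\label{equ:assumption}
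|\partial\cH|=\binom{\ell}{r-1}\Big(\frac{x}{\ell}\Big)^{r-1}
\quad\text{and}\quad
|\cH|\ge(1-\epsilon)\binom{\ell}{r}\Big(\frac{x}{\ell}\Big)^{r},
\end{align}
where $x>0$ and $0\le\epsilon<1$ are real. We determine how close to multipartite this forces $\cH$ to be.

\subsection{Cancellative hypergraphs}
An $r$-graph is \emph{cancellative} if it has no three distinct edges $A,B,D$ with $A\triangle B\subset D$. Liu and Mubayi \cite{LM21} proved that such an $r$-graph satisfies $|\cH|\le(|\partial\cH|/r)^{r/(r-1)}$. Liu and Mukherjee added the following.

\begin{theorem}[\cite{LMu}]\label{THM:old-cancellative}
For every $r\ge2$ and $\delta>0$ there are $\epsilon>0$ and $x_0$ with the following property. A cancellative $r$-graph satisfying \eqref{equ:assumption} with $\ell=r$ and $x\ge x_0$ can be turned into an $r$-partite $r$-graph on at most $\lceil x\rceil$ vertices by removing at most $\delta x^r$ edges.
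\end{theorem}

Their proof is an induction on $r$ that takes a fourth root of the error at each step. We obtain a linear bound for every $x$, and we forbid only one configuration.

\begin{theorem}\label{THM:cancellative}
There is an absolute constant $C$ such that the following holds for all $r\ge2$. Let $\cH$ be an $r$-graph in which no $r+1$ vertices span three edges. Then $|\cH|\le(|\partial\cH|/r)^{r/(r-1)}$. If $\cH$ satisfies \eqref{equ:assumption} with $\ell=r$, then there is a complete $r$-partite $r$-graph $K$ on at most $\lceil x\rceil$ vertices with
\[
|\cH\triangle K|\le Cr\epsilon|\cH|.
\]
\end{theorem}

Every cancellative $r$-graph satisfies this hypothesis. For $r=3$ it says that $\cH$ is $K_4^-$-free, which allows edge density $2/7$ \cite{FF84}, while cancellative $3$-graphs have density at most $2/9+o(1)$ \cite{BO74}.

The proof also applies to the Loomis--Whitney inequality. Write $\pi_i$ for the projection of $\mathbb Z^d$ that forgets the $i$-th coordinate. A \emph{box} is a product of $d$ finite subsets of $\mathbb Z$.

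\begin{corollary}\label{COR:LW}
Let $d\ge2$, and let $S\subset\mathbb Z^d$ be finite with $|S|\ge(1-\epsilon)\prod_{i}|\pi_iS|^{1/(d-1)}$. Then $|S\triangle B|\le Cd\epsilon|S|$ for some box $B$, where $C$ is an absolute constant.
\end{corollary}

Ellis, Friedgut, Kindler and Yehudayoff \cite{EFKY} proved this with $d^3$ in place of $d$. The factor $d$ is necessary: the set $[n]^d\setminus(\{(1,1)\}\times[n]^{d-2})$ has $\epsilon\sim n^{-2}/(d-1)$ and differs from every box in at least $n^{d-2}$ points.

\subsection{Expansion of cliques}
Call two vertices \emph{adjacent} if some edge contains both. An $r$-graph is \emph{$\mathcal K^r_{\ell+1}$-free} if it has no $\ell+1$ pairwise adjacent vertices; this condition was introduced by Mubayi \cite{MU06}. Liu and Mubayi \cite{LM21} proved that such an $r$-graph satisfies
\begin{align}\label{equ:LM}
|\cH|\le\binom{\ell}{r}\left(|\partial\cH|\Big/\binom{\ell}{r-1}\right)^{r/(r-1)}.
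\end{align}

\begin{theorem}[\cite{LMu}]\label{THM:old-clique}
For all $\ell\ge r\ge2$ and $\delta>0$ there are $\epsilon>0$ and $x_0$ with the following property. A $\mathcal K^r_{\ell+1}$-free $r$-graph satisfying \eqref{equ:assumption} with $x\ge x_0$ can be turned into an $\ell$-partite $r$-graph on at most $\lceil x\rceil$ vertices by removing at most $\delta x^r$ edges.
\end{theorem}

The proof in \cite{LMu} has an error term of order $\epsilon^{1/4}$, with constants depending on $\ell$ and $r$. Linear bounds are known when the number of vertices is given instead of the shadow \cite{FU15,LIU19}. Our bound is linear and independent of $\ell$.

\begin{theorem}\label{THM:clique}
There is an absolute constant $C$ such that the following holds for all $\ell\ge r\ge2$. If $\cH$ is a $\mathcal K^r_{\ell+1}$-free $r$-graph satisfying \eqref{equ:assumption}, then there is a complete $\ell$-partite $r$-graph $K$ on at most $\lceil x\rceil$ vertices with
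\[
|\cH\triangle K|\le Cr\epsilon|\cH|.
\]
\end{theorem}

\subsection{The sharp constant}
For fixed $\ell\ge r\ge3$ we determine the best $\delta$ in Theorems~\ref{THM:old-cancellative} and~\ref{THM:old-clique} asymptotically.

\begin{theorem}\label{THM:sharp}
Let $\ell\ge r\ge3$ and $c>r-2$. There is $\epsilon_0>0$ such that the following holds. Suppose that $\cH$ is a $\mathcal K^r_{\ell+1}$-free $r$-graph, or that $\ell=r$ and $\cH$ is a cancellative $r$-graph. If \eqref{equ:assumption} holds with $\epsilon\le\epsilon_0$, then $\cH$ can be turned into an $\ell$-partite $r$-graph on at most $\lceil x\rceil$ vertices by removing at most $c\epsilon|\cH|$ edges. For both classes this fails for every $c<r-2$, even if $x$ is required to be large.
\end{theorem}

In particular, Theorems~\ref{THM:cancellative} and~\ref{THM:clique} are best possible up to the value of $C$ for all $\ell\ge r\ge3$.

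Our proofs use entropy. It was applied to Kruskal--Katona type problems in \cite{FK98,CY24a} and to their stability in \cite{EFKY,SA26}. We use the entropic Tur\'an theorem of Chao and Yu \cite{CY24b} and their idea of mixing distributions with disjoint supports. We also use the degree majorization argument of Erd\H{o}s \cite{ER70} in F\"uredi's form \cite{FU15}. The passage from links to the whole hypergraph is in the spirit of agreement tests \cite{DFH}.

Sections~\ref{SEC:cancellative}, \ref{SEC:clique} and~\ref{SEC:sharp} contain the proofs of Theorems~\ref{THM:cancellative}, \ref{THM:clique} and~\ref{THM:sharp}, respectively. Section~\ref{SEC:remarks} contains some remarks.

\section{Cancellative hypergraphs}\label{SEC:cancellative}

\subsection{Preliminaries}
The notation of this subsection is used throughout the paper. In Sections~\ref{SEC:cancellative} and~\ref{SEC:clique}, \emph{all implied constants are absolute}.

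The \emph{link} of a set $D$ is $L(D)=\{E\setminus D\colon D\subset E\in\cH\}$, and $d(D)=|L(D)|$. Members of the shadow are called \emph{faces}. We write $E-v$ for $E\setminus\{v\}$, and $\mathcal G[W]$ for the subgraph of $\mathcal G$ induced by $W$.

Logarithms are natural. We write $\HH$, $I$, $\KL$ and $\TV$ for entropy, mutual information, relative entropy and total variation distance, and $\|\cdot\|$ for the Euclidean norm. We use the standard inequality
\begin{align}\label{equ:hellinger}
\|\sqrt P-\sqrt Q\|^2\le\min\{\KL(P\|Q),\,2\TV(P,Q)\}.
\end{align}
If $P$ and $Q$ are uniform on sets $A$ and $B$, then
\begin{align}\label{equ:uniform}
\TV(P,Q)=1-\frac{|A\cap B|}{\max\{|A|,|B|\}}\le1-\frac{|A\cap B|^2}{|A||B|}\le\|\sqrt P-\sqrt Q\|^2.
\end{align}
Let $\omega(y)=\min\{|y|,y^2\}$. This function satisfies
\begin{align}\label{equ:omega}
\omega(y+z)\le4\omega(y)+4\omega(z),\qquad |y|-1\le\omega(y)\le|y|,\qquad \omega(y)\le3(y+e^{-y}-1).
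\end{align}

Given $\ell\ge r\ge2$ and a nonempty $r$-graph $\cH$, define $m$, $n$ and $\eta$ by
\[
m=|\cH|=\binom\ell r n^r\quad\text{and}\quad|\partial\cH|=\binom{\ell}{r-1}n^{r-1}e^{\eta/r}.
\]
Inequality \eqref{equ:LM}, which for $\ell=r$ is the first assertion of Theorem~\ref{THM:cancellative}, says that $\eta\ge0$. Assumption \eqref{equ:assumption} gives $x=\ell ne^{\eta/(r(r-1))}$ and $\eta\le(r-1)\log\frac1{1-\epsilon}$.

In the stability statements we may assume that $r\epsilon$ is below a small absolute constant, since otherwise $K$ can be empty. Then $\eta\le2r\epsilon$ is small too. It suffices to find a complete $\ell$-partite $r$-graph $K$ on a set $U$ such that
\begin{align}\label{equ:goal}
|\cH\triangle K|=O(\eta m)\quad\text{and}\quad|U|\le(1+O(\eta/r))\ell n.
\end{align}
Indeed, $\ell n\le x$. So if $|U|>\lceil x\rceil$, then deleting the $|U|-\lceil x\rceil=O(\eta|U|/r)$ vertices of smallest degree removes only $O(\eta|K|)$ edges from $K$.

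\subsection{Proof of Theorem~\ref{THM:cancellative}}
Let $\ell=r$, and suppose that no $r+1$ vertices span three edges of $\cH$. For an edge $E$ and $v\in E$ let
\[
N_v(E)=\{u\colon (E-v)\cup\{u\}\in\cH\}.
\]
These $r$ sets are pairwise disjoint. Indeed, $N_v(E)\cap E=\{v\}$, and a vertex $u\notin E$ in two of them would give three edges inside $E\cup\{u\}$. Let $K(E)$ be the complete $r$-partite $r$-graph with these parts.

Let $\mu$ and $\kappa_E$ be the uniform distributions on $\cH$ and $K(E)$. For $E\sim\mu$ put
\[
\eta_0=\log m-\EE\log|K(E)|.
\]

\begin{lemma}\label{LEM:resample}
We have $\eta_0\ge0$ and $\EE\|\sqrt\mu-\sqrt{\kappa_E}\|^2=O(\eta_0)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{THM:cancellative} using Lemma~\ref{LEM:resample}]
The average degree of a face is $\bar d=rm/|\partial\cH|=ne^{-\eta/r}$. Put $t_v=\log(|N_v(E)|/\bar d)$ for $v\in E$. Then $\sum_vt_v=\log(|K(E)|/m)+\eta$. A face $S$ occurs $d(S)$ times in the form $E-v$, so $\EE\sum_ve^{-t_v}=\bar d|\partial\cH|/m=r$. Hence
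\[
0\le\EE\sum_{v\in E}(t_v+e^{-t_v}-1)=\eta-\eta_0.
\]
Thus $\eta\ge\eta_0\ge0$, which is the first assertion.

Now let $\eta$ be small. By Lemma~\ref{LEM:resample} and \eqref{equ:omega}, some edge $E$ satisfies $\|\sqrt\mu-\sqrt{\kappa_E}\|^2+\sum_v\omega(t_v)=O(\eta)$. By \eqref{equ:uniform}, $|\cH\triangle K(E)|=O(\eta m)$, and so $\sum_vt_v=O(\eta)$. Also $|t_v|\le1$ for all $v$, and $\sum_vt_v^2=O(\eta)$. The number of vertices of $K(E)$ is therefore
\[
\bar d\sum_ve^{t_v}\le n\sum_v(1+t_v+t_v^2)\le(r+O(\eta))n.
\]
This proves \eqref{equ:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:LW}]
We may assume that $S\neq\emptyset$ and that $d\epsilon$ is small. View $S$ as a $d$-partite $d$-graph. No $d+1$ vertices span three edges, and each $K(E)$ is a box. By Jensen's inequality, the logarithm of the $i$-th side of $K(E)$ has mean at least $\log(|S|/|\pi_iS|)$. So
\[
\eta_0\le\sum_i\log|\pi_iS|-(d-1)\log|S|\le2d\epsilon.
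\]
Now apply Lemma~\ref{LEM:resample} and \eqref{equ:uniform}.
\end{proof}

\subsection{Proof of Lemma~\ref{LEM:resample}}
\begin{proof}[Proof of Lemma~\ref{LEM:resample}]
Let $X=(X_1,\dots,X_r)$ be a uniformly random ordering of $E$, and let $h_j=\HH(X_j\mid X_1,\dots,X_{j-1})$. Let $\lambda_i(X)$ be the uniform distribution on $N_{X_i}(E)$. It is the law of $X_i$ given the other coordinates. Hence $\EE\log|N_{X_i}(E)|=h_r$ and $\eta_0=\log m-rh_r$.

We resample the coordinates one at a time. Let $X^0=X$, and obtain $X^i$ from $X^{i-1}$ by replacing its $i$-th coordinate with a sample $Y_i$ from $\lambda_i(X^{i-1})$. Each $X^i$ is a uniformly random ordered edge, and $X^r=Y=(Y_1,\dots,Y_r)$.

\begin{claim}\label{CL:info}
We have $I(E;Y)=\eta_0$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:info}]
The pair $(E,Y)$ determines $X$. Indeed, $X_1$ is the unique $v\in E$ with $Y_1\in N_v(E)$. This identifies the edge underlying $X^1$, from which $Y_2$ identifies $X_2$, and so on. Therefore $\HH(E,Y)=\HH(X,Y)=\log(r!\,m)+rh_r$. Since $\HH(E)=\log m$ and $\HH(Y)=\log(r!\,m)$, the claim follows.
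\end{proof}

\begin{claim}\label{CL:drift}
Let $0\le s\le t\le r$ with $t-s\le r/2$, and let $J=[r]\setminus\{s+1,\dots,t\}$. Then $\EE\TV(\lambda_i(X^s),\lambda_i(X^t))\le96\eta_0/r$ for every $i\in J$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:drift}]
We may assume that $s<t$. For $0\le j<r$ put $\Delta_j=h_{j+1}-h_r-\log(r-j)$, so that $\sum_j\Delta_j=\eta_0$. Fix $A\subset[r]$ of size $j$, and let $p$ be the law of a coordinate outside $A$ given $X_A=(X_i)_{i\in A}$. The mixture $\lambda=\frac1{r-j}\sum_{i\notin A}\lambda_i(X)$ has conditional mean $p$ given $X_A$. Its components have disjoint supports, so its mean entropy is $h_r+\log(r-j)$. Thus $\Delta_j=\EE\KL(\lambda\|p)\ge0$.

Disjointness also gives $\sqrt{(r-j)\lambda}=\sum_{i\notin A}\sqrt{\lambda_i(X)}$. So by \eqref{equ:hellinger},
\[
\EE\Big\|\sum_{i\notin A}\sqrt{\lambda_i(X)}-\sqrt{(r-j)p}\Big\|^2\le r\Delta_j.
\]
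Put $u_i=\sqrt{\lambda_i(X^s)}-\sqrt{\lambda_i(X^t)}$. If $A\subset J$, then $X^s$ and $X^t$ have the same $p$, and hence
\[
\EE\Big\|\sum_{i\notin A}u_i\Big\|^2\le4r\Delta_{|A|}.
\]
Choose $q\in[0,1]$ uniformly, and put each element of $J$ into $A$ independently with probability $q$. Then $|A|$ is uniform on $\{0,\dots,|J|\}$. For fixed $q$ and fixed vectors $u_i$, the mean of $\|\sum_{i\notin A}u_i\|^2$ is at least the variance of this sum, which is $q(1-q)\sum_{i\in J}\|u_i\|^2$. Averaging gives
\[
\frac16\sum_{i\in J}\EE\|u_i\|^2\le\frac{4r\eta_0}{|J|+1}.
\]
The law of $(X^s,X^t)$ is invariant under permuting the coordinates in $J$, so all terms on the left are equal. The claim follows from $|J|\ge r/2$ and \eqref{equ:uniform}.
\end{proof}

Applying Claim~\ref{CL:drift} to the pairs $(0,\lfloor i/2\rfloor)$ and $(\lfloor i/2\rfloor,i-1)$ gives
\[
\EE\TV(\lambda_i(X),\lambda_i(X^{i-1}))\le192\eta_0/r.
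\]
At step $i$, conditionally on the past, couple $Y_i$ optimally with a vertex $Y_i'$ of law $\lambda_i(X)$. Given $X$, the $Y_i'$ are independent, so $\{Y_1',\dots,Y_r'\}$ has law $\kappa_E$. Let $\nu_E$ be the law of $\{Y_1,\dots,Y_r\}$ given $E$. Then
\[
\EE\TV(\nu_E,\kappa_E)\le\PP(Y\ne Y')\le192\eta_0,
\]
while $\EE\KL(\nu_E\|\mu)\le\eta_0$ by Claim~\ref{CL:info}. The lemma follows from \eqref{equ:hellinger} and the triangle inequality.
\end{proof}

\section{Expansion of cliques}\label{SEC:clique}

\subsection{Preliminaries}
Suppose that $\cH$ is $\mathcal K^r_{\ell+1}$-free and $D$ is a $k$-subset of an edge. Then $L(D)$ has no $\ell-k+1$ pairwise adjacent vertices, and neither does the family of $i$-subsets of its edges. So the next two lemmas also apply to these hypergraphs.

For vertex weights $w_v\ge0$ write $w(\mathcal G)=\sum_{E\in\mathcal G}\prod_{v\in E}w_v$. The first lemma is Zykov's theorem \cite{ZY49}, with an error term obtained by the argument of \cite{ER70,FU15}.

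\begin{lemma}\label{LEM:zykov}
Let $\ell\ge r\ge1$, and let $\cH$ be a $\mathcal K^r_{\ell+1}$-free $r$-graph on a weighted set $V$. There is a complete $\ell$-partite $r$-graph $K$ on $V$ with
\[
w(\cH)+w(\cH\setminus K)\le w(K)\le\binom\ell r\Big(\frac1\ell\sum_{v\in V}w_v\Big)^r.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:zykov}]
The second inequality is Maclaurin's. Let $G_0$ be the adjacency graph of $\cH$ and let $R_0=V$. We define graphs $G_j$, and write $\cH_j$ for the family of $r$-cliques of $G_j$.

While $R_{j-1}\ne\emptyset$, choose $v_j\in R_{j-1}$ whose link in $\cH_{j-1}$ has the largest weight. Let $R_j$ be its set of $G_0$-neighbours in $R_{j-1}$, and let $V_j=R_{j-1}\setminus R_j$. Form $G_j$ from $G_{j-1}$ by deleting all pairs inside $V_j$ and adding all pairs between $V_j$ and $R_j$. The $v_j$ form a clique in $G_0$, so the process ends within $\ell$ steps. The last $\cH_j$ is the complete multipartite $r$-graph $K$ with parts $V_1,V_2,\dots$.

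Step $j$ does not affect cliques that avoid $V_j$, and it gives every vertex of $V_j$ the link of $v_j$. By the choice of $v_j$,
\[
w(\cH_j)-w(\cH_{j-1})\ge w(\{E\in\cH_{j-1}\colon|E\cap V_j|\ge2\}).
\]
An edge $E\in\cH_0\setminus K$ is counted on the right for the first $j$ with $|E\cap V_j|\ge2$. Sum over $j$ and use $\cH\subset\cH_0$.
\end{proof}

The second lemma is the entropic Tur\'an theorem \cite{CY24b} applied in links.

\begin{lemma}\label{LEM:entropy}
Let $E$ be a random edge, with any distribution, of a $\mathcal K^r_{\ell+1}$-free $r$-graph. Let $X$ be a uniformly random ordering of $E$, and put
\[
a_j=\HH(X_j\mid X_1,\dots,X_{j-1})-\log(\ell-j+1).
\]
Then $a_1\ge\dots\ge a_r$. Consequently, $D=\{X_1,\dots,X_k\}$ satisfies
\begin{align}\label{equ:entropic-KK}
\HH(D)-\log\binom\ell k=\sum_{j\le k}a_j\ge\frac kr\left(\HH(E)-\log\binom\ell r\right).
\end{align}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:entropy}]
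Condition on $X_1,\dots,X_{j-1}$. Then $X_j$ and $X_{j+1}$ have a common law $p$. By Lemma~\ref{LEM:zykov} for graphs, the support of their joint law has $p\otimes p$-measure at most $\frac{\ell-j}{\ell-j+1}$. So their mutual information is at least $\log\frac{\ell-j+1}{\ell-j}$. Averaging gives $a_j\ge a_{j+1}$.
\end{proof}

From now on $\cH$ is $\mathcal K^r_{\ell+1}$-free, $E$ is a uniformly random edge, and $X$ is a uniformly random ordering of $E$. A \emph{random $k$-set} is a set distributed as $\{X_1,\dots,X_k\}$. We have $\sum_{j\le r}a_j=r\log n$ and $\sum_{j<r}a_j\le(r-1)\log n+\eta/r$. Hence
\begin{align}\label{equ:aj}
a_r\ge\log n-\eta/r\quad\text{and}\quad\sum_{j\le r}(a_j-a_r)\le\eta.
\end{align}
In particular $\eta\ge0$, which recovers \eqref{equ:LM}.

For $0\le k<r$ put $\tau_k(y)=\binom{\ell-k}{r-k}\big(\frac{y}{\ell-k}\big)^{r-k}$. For a $k$-subset $D$ of an edge, define $n_D$ and $\psi(D)$ by
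\[
d(D)=\binom{\ell-k}{r-k}n_D^{r-k}\quad\text{and}\quad\psi(D)=(r-k)\log\frac{n_D}{n},
\]
and let $\psi=0$ on edges. By the chain rule and \eqref{equ:aj}, a random $k$-set satisfies
\begin{align}\label{equ:mean-psi}
\EE\psi(D)=\sum_{j>k}(a_j-\log n)\in[-\eta,0].
\end{align}
For $W\subset V(\cH)$, Lemma~\ref{LEM:zykov} gives $|L(D)[W]|\le\tau_k(|W|)$. We measure how well $W$ fits $L(D)$ by
\[
\err(D,W)=1-\frac{|L(D)[W]|}{\max\{d(D),\tau_k(|W|)\}}\in[0,1].
\]

\subsection{Proof of Theorem~\ref{THM:clique}}
The proof rests on four lemmas. The first two show that link sizes are concentrated and that most links are nearly extremal on some vertex set.

\begin{lemma}\label{LEM:concentration}
For $0\le k\le r$, a random $k$-set satisfies $\EE\,\omega(\psi(D))=O(\eta)$.
\end{lemma}

\begin{lemma}\label{LEM:local}
For $0\le k<r$, a random $k$-set satisfies $\EE\min_W\err(D,W)=O(r\eta/(k+1))$.
\end{lemma}

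For $k=0$ this already proves the theorem with $r^2$ in place of $r$. To save the last factor of $r$, we take $k$ proportional to $r$ and glue the resulting sets together with the other two lemmas.

\begin{lemma}\label{LEM:heredity}
Let $D$ be a $k$-subset of an edge, $k<r$, and let $\xi=\err(D,W)$. There is a complete $(\ell-k)$-partite $(r-k)$-graph $K$ on $W$ with
\[
|K|\le\tau_k(|W|)\quad\text{and}\quad|L(D)\cap K|\ge(1-2\xi)\max\{d(D),\tau_k(|W|)\}.
\]
Moreover, let $1\le i<r-k$, let $A$ be a uniformly random $i$-subset of a uniformly random edge of $L(D)$, and let $W^A$ be the union of the parts of $K$ that avoid $A$. Then $\EE\err(D\cup A,W^A)=O(\xi)$.
\end{lemma}

\begin{lemma}\label{LEM:poincare}
Let $1\le j\le r/3$, and let $\gamma$ map ordered $j$-tuples to $[-1,1]$. Then
\[
\Var\gamma(X_1,\dots,X_j)=O\Big(\eta+\EE\big(\gamma(X_1,\dots,X_j)-\gamma(X_{j+1},\dots,X_{2j})\big)^2\Big).
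\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{THM:clique} using Lemmas~\ref{LEM:concentration}--\ref{LEM:poincare}]
It is enough to find $U$ with $\err(\emptyset,U)=O(\eta)$. Indeed, $\tau_0(|U|)\le(1+O(\eta))m$ then gives the bound on $|U|$ in \eqref{equ:goal}, and Lemma~\ref{LEM:heredity} supplies $K$.

Let $k=\lfloor r/6\rfloor$. For each $k$-subset $D$ of an edge, choose $U_D$ minimizing $\xi(D)=\err(D,U_D)$, and let $K_D$ be given by Lemma~\ref{LEM:heredity}. By Lemma~\ref{LEM:local}, $\EE\xi(D)=O(\eta)$. If $k=0$ we are done, so assume that $k\ge1$.

Let $D_1,\dots,D_4$ be the first four consecutive blocks of $k$ coordinates of $X$, viewed as sets. Put $U(X)=U_{D_1}\cup U_{D_2}$. For a vertex set $W$ write
\[
\langle W\rangle=\min\{1,\,r|W|/(\ell n)\},
\]
which is monotone and subadditive in $W$. Let $\beta$ be the proportion of edges of $L(D_1\cup D_2)$ not contained in $U_{D_2}$, so that $\EE\beta\le\EE\xi(D_2)$. Define
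\begin{align*}
\chi&=\xi(D_1)+\xi(D_2)+\err\big(D_1\cup D_2,U_{D_1}^{D_2}\big)+\beta+\omega(\psi(D_1))+\omega(\psi(D_2))+\omega(\psi(D_1\cup D_2)),\\
\Psi&=\frac r\ell\left(\frac{\ell-k}{r-k}\big(\psi(D_1)+\psi(D_2)\big)-\frac{\ell-2k}{r-2k}\psi(D_1\cup D_2)\right).
\end{align*}
The three coefficients in $\Psi$ are at most $3/2$ in absolute value. By \eqref{equ:omega}, \eqref{equ:mean-psi} and Lemmas~\ref{LEM:concentration} and~\ref{LEM:heredity}, each of $\EE\chi$, $|\EE\Psi|$ and $\EE\,\omega(\Psi)$ is $O(\eta)$.

\begin{claim}\label{CL:two-blocks}
If $\chi\le1/2$, then $\langle U_{D_1}^{D_2}\setminus U_{D_2}\rangle=O(\chi)$ and $|U(X)|\le\ell n\big(1+(\Psi+O(\chi))/r\big)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:two-blocks}]
Let $D$ be one of $D_1$, $D_2$, $D_1\cup D_2$, and let $j=|D|\le r/3$. Then $|\psi(D)|\le1$ and
\[
(\ell-j)n_D=(\ell-j)n+\frac{\ell-j}{r-j}\,n\psi(D)+O(\chi\ell n/r).
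\]
For every $W$ we have $\tau_j(|W|)/d(D)=\big(|W|/((\ell-j)n_D)\big)^{r-j}$. This has two consequences.
\begin{itemize}
\item[(a)] If $\err(D,W)\le\chi$, then $|W|\le(\ell-j)n_D+O(\chi\ell n/r)$.
\item[(b)] If $|L(D)[W]|\ge(1-\chi)d(D)$, then $|W|\ge(\ell-j)n_D-O(\chi\ell n/r)$.
\end{itemize}
Part (a) applies to $U_{D_1}$, $U_{D_2}$ and $U_{D_1}^{D_2}$, with $D=D_1$, $D_2$ and $D_1\cup D_2$, respectively. Part (b) applies to $U_{D_1}^{D_2}\cap U_{D_2}$ with $D=D_1\cup D_2$. Comparing the last two bounds gives the first assertion. The second follows from $|U(X)|\le|U_{D_1}|+|U_{D_2}|-|U_{D_1}^{D_2}\cap U_{D_2}|$.
\end{proof}

\begin{claim}\label{CL:global}
There is a fixed set $U$ with $\EE\langle U\triangle U(X)\rangle=O(\eta)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:global}]
With probability $1-O(\eta)$ we have $E\setminus D_1\in K_{D_1}$. In that case no part of $K_{D_1}$ meets both $D_2$ and $D_3$, so $U_{D_1}=U_{D_1}^{D_2}\cup U_{D_1}^{D_3}$. By Claim~\ref{CL:two-blocks} and symmetry,
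\[
\EE\langle U_{D_1}\setminus(U_{D_2}\cup U_{D_3})\rangle=O(\eta).
\]
Using this for four choices of the blocks gives $\EE\langle U(X)\triangle(U_{D_3}\cup U_{D_4})\rangle=O(\eta)$.

Let $R$ contain each vertex independently with probability $(1-e^{-r/(\ell n)})/2$. For any two sets $W,W'$,
\[
\EE_R\big((-1)^{|R\cap W|}-(-1)^{|R\cap W'|}\big)^2=2\big(1-e^{-r|W\triangle W'|/(\ell n)}\big),
\]
which lies between $\langle W\triangle W'\rangle$ and $2\langle W\triangle W'\rangle$. Apply Lemma~\ref{LEM:poincare} with $j=2k$ to $\gamma(X_1,\dots,X_{2k})=(-1)^{|R\cap U(X)|}$, and average over $R$. For an independent copy $X'$ of $X$ we obtain $\EE\langle U(X')\triangle U(X)\rangle=O(\eta)$. Now fix a suitable value of $X'$.
\end{proof}

\begin{claim}\label{CL:size}
We have $|U|\le(1+O(\eta/r))\ell n$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:size}]
Let $\Omega$ be the event that $\chi\le1/2$ and $\langle U\triangle U(X)\rangle<1$. It has probability $1-O(\eta)\ge1/2$. On $\Omega$, Claim~\ref{CL:two-blocks} gives
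\[
r\Big(\frac{|U|}{\ell n}-1\Big)\le\Psi+O(\chi)+\langle U\triangle U(X)\rangle.
\]
Integrate over $\Omega$, and note that $\EE[\Psi\mathbf 1_\Omega]\le\EE\Psi+\PP(\Omega^c)+\EE\,\omega(\Psi)=O(\eta)$ by \eqref{equ:omega}.
\end{proof}

\begin{claim}\label{CL:contain}
We have $\PP(E\not\subset U)=O(\eta)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:contain}]
Let $D=D_1$. With probability $1-O(\eta)$ we have $\xi(D)\le1/2$ and $|\psi(D)|\le1$. Fix such a $D$, and put $b=r-k$ and $y=(\ell-k)n_D$. Then $\tau_k(y)=d(D)$ and $|U_D|\le2^{1/b}y$. By Lemma~\ref{LEM:zykov}, the degree of a vertex in $L(D)[U_D]$ is at most
\[
\tau_{k+1}(|U_D|)\le2\tau_{k+1}(y)=\frac{2b}{y}\Big(\frac{\ell-k}{\ell-k-1}\Big)^{b-1}d(D)=O\Big(\frac{r}{\ell n}\Big)d(D).
\]
Hence $\PP(E\setminus D\not\subset U\mid D)\le\xi(D)+O(\langle U_D\setminus U\rangle)$. By Claim~\ref{CL:global}, $\PP(E\setminus D_1\not\subset U)=O(\eta)$. The same holds for $D_2$ by symmetry, and $E=(E\setminus D_1)\cup(E\setminus D_2)$.
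\end{proof}

Claims~\ref{CL:size} and~\ref{CL:contain} give $\err(\emptyset,U)=O(\eta)$, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{LEM:concentration}}
\begin{proof}[Proof of Lemma~\ref{LEM:concentration}]
We may assume that $1\le k\le r-1$. Put $b=r-k$, and define
\[
g(D)=\frac{rm}{|\partial\cH|}\cdot\frac{|\partial L(D)|}{b\,d(D)}\quad\text{and}\quad y(D)=b(1-g(D)).
\]
The function $g$ is the density of a random $k$-subset of a uniformly random face with respect to the law of $D$. In particular $\EE g=1$.

Inequality \eqref{equ:LM} for $L(D)$ gives $|\partial L(D)|\ge\binom{\ell-k}{b-1}n_D^{b-1}$, and this is trivial if $b=1$. Since $rm/|\partial\cH|=(\ell-r+1)ne^{-\eta/r}$, we get $g\ge e^{-\psi/b-\eta/r}$. Therefore
\[
\psi-y+\eta\ge\psi+b\log g+\eta\ge0.
\]
The left side has mean at most $\eta$ by \eqref{equ:mean-psi}, so $\EE|\psi-y|\le2\eta$. By \eqref{equ:omega}, it remains to show that $\EE\,\omega(y)=O(\eta)$.

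Let $\phi=\frac1{72}\max\{-1,\min\{1,y\}\}$, and put $\alpha=\EE\phi$ and $\alpha'=\EE[\phi g]$. Then
\begin{align}\label{equ:phi}
b(\alpha-\alpha')=\EE[\phi y]=\frac{\EE\,\omega(y)}{72}\quad\text{and}\quad\EE\phi^2\le\frac{\EE\,\omega(y)}{72^2}.
\end{align}
For an edge or face $T$, let $f(T)$ be the average of $\phi$ over the $k$-subsets of $T$. The average of $f$ is $\alpha$ on $\cH$ and $\alpha'$ on $\partial\cH$. Consider the distribution $\rho(E)=\frac{1+f(E)}{(1+\alpha)m}$, and let $S$ be a uniformly random face of $E\sim\rho$. Nonnegativity of relative entropy gives
\begin{align*}
\HH_\rho(S)&\le\log|\partial\cH|+\log(1+\alpha')-\EE_\rho\log(1+f(S)),\\
\HH_\rho(E)&=\log m+\log(1+\alpha)-\EE_\rho\log(1+f(E))\le\log m.
\end{align*}
Substitute these into \eqref{equ:entropic-KK} for $(r-1)$-sets. This yields
\begin{align}\label{equ:tilt}
r\log\frac{1+\alpha}{1+\alpha'}\le\eta+\EE_\rho\sum_{v\in E}\log\frac{1+f(E)}{1+f(E-v)}.
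\end{align}

Fix $E$. We have $\sum_v(f(E-v)-f(E))=0$, $|f|\le1/2$, and $-\log(1+z)\le-z+2z^2$ for $z\ge-2/3$. So the sum in \eqref{equ:tilt} is at most $8\sum_v(f(E-v)-f(E))^2$. For a uniformly random $k$-subset $D$ of $E$,
\[
f(E-v)-f(E)=\frac rb\Cov(\phi(D),\mathbf 1_{v\notin D}).
\]
The covariance matrix of these $r$ indicators has largest eigenvalue $\frac{kb}{r(r-1)}\le\frac br$. By the Cauchy--Schwarz inequality,
\[
\sum_{v\in E}(f(E-v)-f(E))^2\le\frac rb\,\EE[\phi^2\mid E].
\]
Since $\rho\le3/m$, the right side of \eqref{equ:tilt} is at most $\eta+24\frac rb\EE\phi^2$. The left side is at least $\frac23r(\alpha-\alpha')$. Thus $b(\alpha-\alpha')\le\frac32\eta+36\,\EE\phi^2$, and \eqref{equ:phi} gives $\EE\,\omega(y)\le216\eta$.
\end{proof}

\subsection{Proof of Lemma~\ref{LEM:local}}
\begin{proof}[Proof of Lemma~\ref{LEM:local}]
Put $b=r-k$, $q=\ell-k$, $\eta'=r\eta/(k+1)$ and $B=E\setminus D$. Let $p$ be the law, given $D$, of a uniformly random vertex of $B$. For $v$ in its support put $\theta_v=\log(qn_Dp_v)$. Write $\theta(A)=\sum_{v\in A}\theta_v$ and $\sigma^2=\sum_{v\in B}\theta_v^2$, with $\sigma\ge0$.

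Let $A$ be a uniformly random $i$-subset of $B$, and define
\[
\Lambda(A)=\log\frac{\binom qi\,\PP(A\mid D)}{q^i\prod_{v\in A}p_v}.
\]
Since $\PP(A\mid D)=d(D\cup A)/\big(\binom bid(D)\big)$, the definitions give
\begin{align}\label{equ:Lambda}
\Lambda(A)=\psi(D\cup A)-(1-i/b)\psi(D)-\theta(A).
\end{align}
Lemma~\ref{LEM:zykov} with weights $p$ shows that $\EE[e^{-\Lambda(A)}\mid D]\le1$. By the chain rule and \eqref{equ:aj},
\[
\EE\Lambda(A)=\sum_{j=k+1}^{k+i}(a_{k+1}-a_j)\le r(a_{k+1}-a_r)\le\eta'.
\]
Hence $\EE\,\omega(\Lambda(A))\le3\eta'$ by \eqref{equ:omega}. Together with \eqref{equ:Lambda} and Lemma~\ref{LEM:concentration}, this gives $\EE\,\omega(\theta(A))=O(\eta')$.

This bound holds for every $i$, so it also holds when $A$ is uniform among all subsets of $B$. Given $D$ and $B$, the difference $\theta(A)-\theta(B\setminus A)$ is then a sum of the $\theta_v$ with independent random signs. Its second moment is $\sigma^2$ and its fourth moment is at most $3\sigma^4$. By the Paley--Zygmund inequality, it has absolute value at least $\sigma/2$ with probability at least $3/16$. It follows that $\EE\,\omega(\sigma)=O(\eta')$.

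For $i=b$, \eqref{equ:Lambda} reads $\Lambda(B)=-\theta(B)$, and $\EE[\Lambda(B)\mid D]\ge0$ by Jensen's inequality. So
\[
\kappa(D)=\EE[\omega(\sigma)\mid D]+\EE[\omega(\theta(B))\mid D]+\EE[-\theta(B)\mid D]
\]
is a sum of three nonnegative terms, and $\EE\kappa=O(\eta')$. Now fix $D$ and let $W=\{v\colon|\theta_v|\le1\}$. We show that $\err(D,W)=O(\kappa)$, and we may assume that $\kappa$ is small.

The event $\Omega=\{\sigma\le1\}$ implies $B\subset W$ and has probability at least $1-\kappa$. So $|L(D)[W]|\ge(1-\kappa)d(D)$. It remains to bound
\[
z=\frac{|W|}{qn_D}=\sum_{v\in W}p_ve^{-\theta_v}.
\]
For $v\in W$ put $u_v=(4-e^{-\theta_v})/3>0$. Then $\log u_v\ge\theta_v/3-O(\theta_v^2)$ and $\sum_{v\in W}p_vu_v\le(4-z)/3\le z^{-1/3}$. Apply Lemma~\ref{LEM:zykov} to $L(D)[W]$ with weights $p_vu_v$. Since $\prod_{v\in B}p_v=e^{\theta(B)}\binom qb/(q^bd(D))$, we obtain
\[
z^{-b/3}\ge\EE\Big[\mathbf 1_\Omega\,e^{\theta(B)}\prod_{v\in B}u_v\Big]\ge\EE\Big[\mathbf 1_\Omega\Big(1+\frac43\theta(B)-O(\sigma^2)\Big)\Big]\ge1-O(\kappa).
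\]
The last step uses $\EE[\mathbf 1_\Omega\sigma^2]\le\kappa$ and $\EE[\mathbf 1_\Omega\theta(B)]\ge\EE\theta(B)-\PP(\Omega^c)-\EE\,\omega(\theta(B))\ge-3\kappa$. Therefore $d(D)/\tau_k(|W|)=z^{-b}\ge1-O(\kappa)$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{LEM:heredity} and~\ref{LEM:poincare}}
\begin{proof}[Proof of Lemma~\ref{LEM:heredity}]
Put $b=r-k$, $q=\ell-k$ and $T=\max\{d(D),\tau_k(|W|)\}$. Apply Lemma~\ref{LEM:zykov} to $L(D)[W]$ with unit weights. We get $K$ with $|L(D)[W]\setminus K|\le|K|-(1-\xi)T\le\xi T$. So $M=L(D)\cap K$ has at least $(1-2\xi)T$ edges.

For the second assertion we may assume that $\xi\le1/4$. Let $M_A$ and $K_A$ be the links of $A$ in $M$ and $K$. Define
\[
y_1=1-\frac{|M_A|}{d(D\cup A)}\quad\text{and}\quad y_2=1-\frac{|M_A|}{\tau_{k+i}(|W^A|)},
\]
with $y_2=1$ if $M_A$ is empty. Both lie in $[0,1]$, and $\err(D\cup A,W^A)\le y_1+y_2$. We have $\EE y_1=1-|M|/d(D)\le2\xi$.

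The uniform distributions on $L(D)$ and $K$ are at total variation distance at most $2\xi$. So it is enough to bound $\EE y_2$ when $A$ is drawn from a uniformly random edge of $K$, as we now assume. Note that
\[
y_2\le\Big(1-\frac{|M_A|}{|K_A|}\Big)+\log\frac{\tau_{k+i}(|W^A|)}{|K_A|}.
\]
The first term has mean $1-|M|/|K|\le2\xi$. For the second, a larger part of $K$ is at least as likely to meet $A$ as a smaller one. Chebyshev's sum inequality therefore gives $\EE|W^A|\le(1-i/q)|W|$. Moreover,
\[
\EE\log|K_A|=\log\Big(\binom bi|K|\Big)-\HH(A)\quad\text{and}\quad\HH(A)\le\log\Big(\binom qi\Big(\frac{|W|}{q}\Big)^i\Big).
\]
By Jensen's inequality and $\binom qi\binom{q-i}{b-i}=\binom qb\binom bi$, the second term has mean at most $\log(\tau_k(|W|)/|K|)=O(\xi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEM:poincare}]
Let $T=(X_1,\dots,X_j)$, let $D$ be its underlying set, and put $f(E)=\EE[\gamma(T)\mid E]$. Write $\mathcal D$ for the expectation on the right side of the lemma.

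Given $E$, take an independent copy $T'$ of $T$, and then a uniformly random ordered $j$-tuple $T''$ of vertices of $E$ outside $T$ and $T'$. Both $(T,T'')$ and $(T',T'')$ are uniformly random pairs of disjoint $j$-tuples in $E$. Hence
\begin{align}\label{equ:reorder}
\EE(\gamma(T)-f(E))^2=\tfrac12\EE(\gamma(T)-\gamma(T'))^2\le2\mathcal D.
\end{align}
So it suffices to show that $\Var f(E)=O(\eta+\mathcal D)$.

Let $Z\in\{-1,1\}$ satisfy $\EE[Z\mid X]=f(E)/2$. Inequality \eqref{equ:entropic-KK} applies conditionally on $Z$. Without conditioning, its two sides differ by at most $\eta$, by \eqref{equ:mean-psi}. Subtracting gives $I(D;Z)\le\frac jrI(E;Z)+\eta$. Since $I(E;Z)=I(D;Z)+I(E;Z\mid D)$, we obtain
\[
\tfrac23I(E;Z)\le\eta+I(E;Z\mid D).
\]
The relative entropy between two random signs with means $y,y'\in[-\frac12,\frac12]$ lies between $\frac12(y-y')^2$ and $\frac43(y-y')^2$. Thus $\Var f(E)=O(\eta+\EE\Var(f(E)\mid D))$. Finally, $\EE\Var(f(E)\mid D)=\EE\Var(f(E)\mid T)\le2\mathcal D$ by \eqref{equ:reorder}.
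\end{proof}

\section{The sharp constant}\label{SEC:sharp}
In this section $\ell\ge r\ge3$ are fixed, implied constants may depend on them, and $o(\cdot)$ refers to $\epsilon\to0$.

\subsection{Preliminaries}
By the Kruskal--Katona theorem, every $j$-graph $\mathcal G$ with $2\le j\le r$ satisfies
\begin{align}\label{equ:crude}
|\mathcal G|=O\big(|\partial\mathcal G|^{j/(j-1)}\big).
\end{align}
Consider $\ell$ parts of sizes $(1+s_i)\nu$ with $\sum_is_i=0$, and put $s=\frac{1}{2\ell(\ell-1)}\sum_is_i^2$. Expanding the elementary symmetric polynomial shows that the complete $\ell$-partite $j$-graph with these parts has
\begin{align}\label{equ:expand}
\binom\ell j\nu^j\big(1-j(j-1)s+O(s^{3/2})\big)
\end{align}
edges. For $j=2$ there is no error term.

\subsection{Proof of Theorem~\ref{THM:sharp}}
\begin{proof}[Proof of Theorem~\ref{THM:sharp}]
For the lower bound, let $\cH$ be complete $\ell$-partite on $N=\ell\nu$ vertices, with $s\to0$ and $sN\to\infty$. It is $\mathcal K^r_{\ell+1}$-free, and it is cancellative if $\ell=r$. By \eqref{equ:expand}, $x=(1-(r-2+o(1))s)N$, and equality holds in \eqref{equ:assumption} with $\epsilon=(r+o(1))s$. A set of at most $\lceil x\rceil$ vertices omits at least $(r-2-o(1))sN$ vertices. Each has degree $(1+o(1))rm/N$, and any two lie in $O(m/N^2)$ common edges. So at least $(r-2-o(1))\epsilon m$ edges must be removed.

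For the upper bound we may assume equality in \eqref{equ:assumption}. We may also assume that $\epsilon>0$, by Theorems~\ref{THM:cancellative} and~\ref{THM:clique}. Let $K_0$ be as in \eqref{equ:goal}. By Maclaurin's inequality and \eqref{equ:expand} with $j=2$, its parts have size $(1+O(\sqrt\epsilon))n$.

Put $\theta=\epsilon^{1/(2r)}$. Delete from $K_0$ the $O(\epsilon n/\theta)$ vertices that lie in more than $\theta n^{r-1}$ edges of $K_0\setminus\cH$. Call the result $K$, its vertex set $U$, and its parts $V_1,\dots,V_\ell$. Let $N=|U|=\ell\nu$. Then
\[
\nu=(1+O(\epsilon/\theta))n,\qquad|V_i|=(1+O(\sqrt\epsilon))\nu,\qquad|K\setminus\cH|=O(\epsilon n^r).
\]
Let $\cM=\partial K\setminus\partial\cH$. Each member of $\cM$ lies in $(1+o(1))(\ell-r+1)\nu$ edges of $K$, none of which is in $\cH$. Hence $|\cM|=O(\epsilon n^{r-1})$, and every vertex lies in $O(\theta n^{r-2})$ members of $\cM$. Also
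\begin{align}\label{equ:new-faces}
|\partial\cH\setminus\partial K|=|\partial\cH|-|\partial K|+|\cM|=O(\epsilon n^{r-1}/\theta).
\end{align}

\begin{claim}\label{CL:colour}
No two vertices of the same part are adjacent in $\cH$. For each $v\notin U$ there is a part $V_{i(v)}$ that meets only $O(\sqrt\epsilon\,n^{r-1})$ members of $L(v)\cap\partial K$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:colour}]
Suppose first that $\cH$ is $\mathcal K^r_{\ell+1}$-free. Only $O(\epsilon n^2)$ pairs from different parts are nonadjacent, and each vertex of $U$ lies in $O(\theta n)$ of them. So there is a constant $C_1$ such that any subsets of distinct parts, each of size at least $C_1\sqrt\epsilon\,n$, have a pairwise adjacent transversal; a random transversal works. Two adjacent vertices of one part would thus extend to $\ell+1$ pairwise adjacent vertices. For the same reason, $v$ has fewer than $C_1\sqrt\epsilon\,n$ neighbours in some part.

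Now suppose that $\cH$ is cancellative. Two vertices whose links intersect are nonadjacent, and this applies to any two vertices of the same part. For the second assertion we may assume that $|L(v)\cap\partial K|\ge\sqrt\epsilon\,n^{r-1}$. Then some $S\in L(v)\cap\partial K$ lies in only $O(\sqrt\epsilon\,n)$ edges of $K\setminus\cH$. All but $O(\sqrt\epsilon\,n)$ vertices of the part missed by $S$ have $S$ in their link, and so are not adjacent to $v$.
\end{proof}

For $v\notin U$, split $L(v)\cap\partial K$ into the family $L'_v$ of sets avoiding $V_{i(v)}$ and the remaining family $L''_v$. The $r$-graph
\[
\cH'=(\cH\cap K)\cup\{S\cup\{v\}\colon v\notin U,\ S\in L'_v\}
\]
is $\ell$-partite, with $v$ placed in part $i(v)$.

\begin{claim}\label{CL:partite}
We have $|\cH\setminus\cH'|=o(\epsilon m)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:partite}]
By \eqref{equ:crude} and \eqref{equ:new-faces}, the number of edges with no face in $\partial K$ is $O((\epsilon/\theta)^{r/(r-1)}m)=o(\epsilon m)$. By Claim~\ref{CL:colour}, every other edge of $\cH\setminus\cH'$ is $S\cup\{v\}$ with $S\in L''_v$. The same claim and \eqref{equ:crude} give $|L''_v|=O(\epsilon^{1/(2r-2)}n|\partial L''_v|)$. Finally $\sum_v|\partial L''_v|\le|\partial\cH\setminus\partial K|$, and $\epsilon^{1/(2r-2)}=o(\theta)$.
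\end{proof}

Define $\beta,\beta'$, both nonnegative and $O(\epsilon)$, by
\[
|\cH\cap K|=(1-\beta)\binom\ell r\nu^r\quad\text{and}\quad|\partial\cH\cap\partial K|=(1-\beta')\binom{\ell}{r-1}\nu^{r-1}.
\]

\begin{claim}\label{CL:beta}
We have $\beta'\le\frac{r-2}{r}\beta+o(\epsilon)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:beta}]
An edge of $K$ with at least $r-1$ faces in $\cM$ has a vertex $u$ such that all its faces through $u$ are in $\cM$. Let $\cM_u$ be the link of $u$ in $\cM$. By \eqref{equ:crude}, the number of such edges is
\[
\sum_uO\big(|\cM_u|^{(r-1)/(r-2)}\big)=O\big(\theta^{1/(r-2)}n|\cM|\big)=o(\epsilon m).
\]
Counting incidences between $\cM$ and $K\setminus\cH$ now gives $(\ell-r+1)\nu|\cM|\le(r-2)|K\setminus\cH|+o(\epsilon m)$. That is,
\[
\frac{|\cM|}{\binom{\ell}{r-1}\nu^{r-1}}\le\frac{r-2}{r}\cdot\frac{|K\setminus\cH|}{\binom\ell r\nu^r}+o(\epsilon).
\]
By \eqref{equ:expand}, the remaining contributions to $\beta'$ and $\beta$ are $(r-1)(r-2)s+o(\epsilon)$ and $r(r-1)s+o(\epsilon)$, whose main terms are in the same ratio.
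\end{proof}

Write $|L'_v|=\binom{\ell-1}{r-1}(z_v\nu)^{r-1}$, so that $0\le z_v\le1+O(\sqrt\epsilon)$. Since $L'_v$ is $(\ell-1)$-partite, \eqref{equ:LM} gives $|\partial L'_v|\ge\binom{\ell-1}{r-2}(z_v\nu)^{r-2}$. Put
\[
P=\frac1N\sum_{v\notin U}z_v^{r-2}\quad\text{and}\quad Q=\frac1N\sum_{v\notin U}z_v^{r-1}.
\]
Both are $O(\epsilon/\theta)$ by \eqref{equ:new-faces}, and $(\epsilon/\theta)^2=o(\epsilon)$. Counting edges with Claim~\ref{CL:partite}, and counting faces, we get
\[
m=\binom\ell r\nu^r(1-\beta+rQ+o(\epsilon))\quad\text{and}\quad(x/N)^{r-1}\ge1-\beta'+(r-1)P.
\]
By Claim~\ref{CL:beta}, $x/N\ge1-\beta''+P$ for some nonnegative $\beta''=\frac{r-2}{r(r-1)}\beta+o(\epsilon)$. Substituting into $m=(1-\epsilon)\binom\ell r(x/\ell)^r$ yields
\begin{align}\label{equ:budget}
\frac{\beta}{r-1}+r(P-Q)\le\epsilon+o(\epsilon).
\end{align}

Assign probability $1-\beta''$ to each vertex of $U$ and probability $\min\{1,z_v^{r-2}\}$ to each $v\notin U$. These numbers sum to at most $x$. So they are the inclusion probabilities of a random set $V'$ that always has at most $\lceil x\rceil$ elements: place intervals of these lengths side by side, and select those that meet a random translate of $\mathbb Z$. We have
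\[
z_v^{r-1}\big(1-\min\{1,z_v^{r-2}\}\big)\le(r-2)(z_v^{r-2}-z_v^{r-1})+O(\sqrt\epsilon)z_v^{r-2}.
\]
By the union bound, the expected number of edges of $\cH'$ not contained in $V'$ is at most
\[
\big(r\beta''+r(r-2)(P-Q)+o(\epsilon)\big)m.
\]
By \eqref{equ:budget} this is at most $(r-2+o(1))\epsilon m$. Together with Claim~\ref{CL:partite}, this completes the proof.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}
In Theorem~\ref{THM:cancellative}, three edges cannot be replaced by four. Take a triangle and $r-2$ further disjoint pairs, and let the edges consist of one side of the triangle and one vertex from each pair. No $r+1$ vertices span four edges. There are $3\cdot2^{r-2}<2^r$ edges and every face has degree two, so $|\cH|>(|\partial\cH|/r)^{r/(r-1)}$.

Two questions remain open here. We have not determined the best absolute constant $C$ in Theorems~\ref{THM:cancellative} and~\ref{THM:clique}. We also do not know whether the constant $r-2$ of Theorem~\ref{THM:sharp} is valid under the weaker hypothesis of Theorem~\ref{THM:cancellative}. Claim~\ref{CL:colour} is the only step of our proof that needs more than this hypothesis.

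\end{document}
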